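\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Cp}{\mathbb{C}_p}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\nrm}{\operatorname{N}}
\newcommand{\gal}{\operatorname{Gal}}
\newcommand{\homo}{\operatorname{Hom}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\divi}{\operatorname{div}}

\begin{document}

\title[The reciprocity kernel for a product of curves]
{The kernel of the reciprocity map for an arbitrary product of curves over a local field}
\author{Claude}
\date{Autonomous unpublished manuscript}

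\begin{abstract}
We compute the kernel of the reciprocity map, modulo its maximal divisible
subgroup, for every product of curves over a $p$-adic field $k$.
If the curves have rational points, the answer is the cokernel of
$H_2(S,\Z)\to H_2(S/G_k,\Z)$, where $S$ is the product of their reduction
graphs. Every finite abelian group occurs.
We give an application to $SK_1$ over totally complex number fields.
\end{abstract}

\maketitle

\section{Introduction}

For a smooth projective variety $X$ over a field $k$, let $X_i$ denote the
set of its points of dimension $i$. The tame symbols and the norms define
\[ SK_1(X)=\coker\Big[\bigoplus_{y\in X_1}K_2k(y)\to\bigoplus_{x\in X_0}k(x)^*\Big],
\qquad V(X)=\ker[SK_1(X)\to k^*]. \]
We study these groups for $X=C_1\times\cdots\times C_d$, where the $C_i$ are
smooth projective geometrically connected curves over $k$.

\subsection{Class field theory}
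Let $k$ be a finite extension of $\Q_p$. Local class field theory at the
closed points gives the reciprocity map
\[ \rho_X:SK_1(X)\to\pi_1(X)^{ab}. \]
Its kernel is divisible for curves, by Bloch \cite{bloch} and Saito
\cite{saito}. This fails for a $K3$ surface found by Sato \cite{sato}.
Jannsen and Saito \cite{js} related the kernel to Kato homology and, for
strictly semi-stable reduction, to the dual complex of the special fiber
(see also \cite{sugiyama}). Finiteness results for its non-divisible part are
due to them for surfaces, and to Forr\'e \cite{forre} in any dimension away
from $p$. The survey \cite{luders} records the $p$-part in dimension $>2$ as open.

For products of curves, Yamazaki \cite[Theorem 1.1]{yama} proved that
$\ker(\rho_X)$ is divisible under two hypotheses: every $C_i$ has a rational
point, and all Jacobians but one have potentially good or split semi-abelian
reduction. (See \cite{hiranouchi} for open curves.) He left the general case
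open, pointing to the square of a non-split Tate curve
\cite[Remark 3.3]{yama}. We remove both hypotheses and determine exactly how
far the kernel is from being divisible.

Choose a Galois-stable semi-stable model of each $C_i$ over a finite Galois
extension of $k$, and let $S_i$ be the dual graph of its geometric special
fiber. The absolute Galois group $G_k$ acts on the topological space
$S=S_1\times\cdots\times S_d$ through a finite quotient $\Gamma$. We put
\[ \Psi(X)=\coker[H_2(S,\Z)\to H_2(S/\Gamma,\Z)]. \]
This group does not depend on the models (\S\ref{skeleta}). It is finite,
since the transfer shows that it is killed by $|\Gamma|$.

\begin{theorem}\label{local}
Let $k$ be a finite extension of $\Q_p$ and $X=C_1\times\cdots\times C_d$.
If each $C_i$ has a rational point, or merely a zero-cycle of degree one, then
\[ \ker(\rho_X)\cong\ker(\rho_X)_{\divi}\oplus\Psi(X). \]
\end{theorem}

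For arbitrary curves the answer is a quotient of $\Psi(X)$. The character
group of $\Psi(X)$ is
\[ \Psi(X)^\vee=\ker[H^2(S/\Gamma,\Q/\Z)\to H^2(S,\Q/\Z)]. \]
An element $c$ of this group gives a class in the equivariant cohomology
$H^2_\Gamma(S,\Q/\Z)$ which vanishes on $S$, hence a class in
$H^1(\Gamma,H^1(S,\Q/\Z))$. We write $\epsilon(c)$ for its image under
inflation and the inclusion $H^1(S,\Q/\Z)\subset H^1(\bar X,\Q/\Z)$, where
$\bar X=X_{\bar k}$.

\begin{theorem}\label{general}
Let $k$ be a finite extension of $\Q_p$ and $X=C_1\times\cdots\times C_d$,
with no assumption on the $C_i$. Then $\ker(\rho_X)$ is the direct sum of a
divisible group and a finite group $\Phi(X)$, and
\[ \Phi(X)^\vee\cong
\ker[\epsilon:\Psi(X)^\vee\to H^1(k,H^1(\bar X,\Q/\Z))]. \]
\end{theorem}

Put $M_i=H_1(S_i,\Z)$. This is the character lattice of the toric part of the
semi-stable reduction of the Jacobian $J_i$ of $C_i$.

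\begin{corollary}\label{cor}
Let $k$ be a finite extension of $\Q_p$, and consider products with
$C_i(k)\neq\emptyset$ for all $i$.

(i) The group $\Phi(X)$ depends only on the $G_k$-modules $M_1,\dots,M_d$.

(ii) The kernel of $\rho_{X_L}$ is divisible for every finite extension $L/k$
if and only if, for each $\gamma\in\Gamma$ of prime power order, at most one of
the fixed graphs $S_1^\gamma,\dots,S_d^\gamma$ is disconnected. This holds
if $M_1,\dots,M_{d-1}$ are permutation modules.

(iii) Let the $C_i$ be elliptic curves. For a quadratic extension $L/k$, let
$d_L$ be the number of $i$ for which $C_i$ is the twist by $L/k$ of a Tate
curve. Then
\[ \Phi(X)\cong\bigoplus_L(\Z/2)^{2^{d_L}-d_L-1}. \]

(iv) Every finite abelian group is isomorphic to $\Phi(C_1\times C_2)$ for
some such curves with semi-stable reduction over $k$.
\end{corollary}

\begin{remark}
(i) For the square of a non-split Tate curve we get $\Phi(X)\cong\Z/2$.
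Thus Yamazaki's question has a negative answer. His hypothesis on the reduction
makes $G_k$ act trivially on $M_1,\dots,M_{d-1}$, a special case of
Corollary \ref{cor} (ii).

(ii) His hypothesis on rational points cannot be dropped either. In
\S\ref{nopoint} we give two curves whose Jacobians are split Tate curves and
for which $\Phi(X)\ne0$.
\end{remark}

\subsection{A conjecture of Kahn}
Let $\tilde V(X)$ be the kernel of the map $SK_1(X)\to\bigoplus_iSK_1(C_i)$
given by the projections. A choice of rational points yields
\begin{equation}\label{decomp}
SK_1(X)\cong k^*\oplus\bigoplus_iV(C_i)\oplus\tilde V(X).
\end{equation}
Over a totally complex number field, Kahn's conjecture \cite{kahn}, in the
form stated in \cite[Conjecture 2.3]{yama}, predicts $\tilde V(X)=0$.
Yamazaki proved that $\tilde V(X)$ is divisible if his hypothesis on the
reduction holds at all finite places \cite[Theorem 1.5]{yama}.
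Without that hypothesis we obtain the following.

\begin{theorem}\label{global}
Let $k$ be a totally complex number field and $X=C_1\times\cdots\times C_d$
with $C_i(k)\neq\emptyset$ for all $i$. Then
\[ \tilde V(X)\cong\tilde V(X)_{\divi}\oplus\bigoplus_v\Psi(X_{k_v}), \]
where $v$ runs through the finite places. Almost all summands are zero.
\end{theorem}

In particular the predicted vanishing is false (\S\ref{globalex}).
This does not affect the conjecture modulo torsion.

\subsection{Norm map on $SK_1$}
Theorems \ref{local} and \ref{general} come from a norm residue isomorphism.
In \S\ref{skeleta} we define a cofinal system of \'etale Galois coverings
$Y\to X$, which we call framed. Each is a product of curves over an extension
of $k$, equipped with a product $Z$ of reduction graphs and a specialization
map $\tau:Y_0\to Z$. The group $P=\gal(Y/X)$ acts on $Z$.

\begin{proposition}\label{normmap}
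Let $k$ be a finite extension of $\Q_p$. For every framed covering $Y\to X$
there is an isomorphism
\[ SK_1(X)/\nrm SK_1(Y)\cong
\coker\Big[\bigoplus_eP_e^{ab}\to\bigoplus_zP_z^{ab}\Big], \]
where $e$ and $z$ run through the $P$-orbits of edges and vertices of $Z$ and
the map is the boundary map. On $k(x)^*$ it is the norm residue symbol
$k(x)^*\to P_y^{ab}$, for $y$ above $x$, followed by $P_y^{ab}\to P_z^{ab}$, for
$z$ a vertex of the open cell containing $\tau(y)$.
\end{proposition}

In \S\ref{review} we recall the results we use and reduce Theorems
\ref{local} and \ref{general} to this proposition. The split semi-stable case
of Yamazaki's theorem is an input there. We prove the proposition in
\S\ref{localsection} by restriction to curves. The difficulty is that a
stabilizer $P_z$ need not fix any closed point of $Y$. We therefore construct a
curve in $Y$ on which it fixes a Berkovich point. The argument needs no
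regular model of $X$ and includes the prime $p$. The idea that the second
homology of a dual complex governs the kernel comes from \cite{js,sato}.
In \S\ref{globalsection} we deduce Theorem \ref{global} using Jannsen's Hasse
principle \cite{jannsen}.

\subsection{Conventions}
For an abelian group $A$, we denote by $A_{\divi}$ its maximal divisible
subgroup and by $A^\vee$ its group of characters $A\to\Q/\Z$ of finite order.
If the orders of the groups $A/n$ are bounded and $A/m$ has maximal order, then
$mA=A_{\divi}$, and so $A\cong A_{\divi}\oplus A/m$.
When a group $P$ acts on $T$, the stabilizer of $t$ is $P_t$ and the fixed locus
of $\gamma$ is $T^\gamma$. Curves are smooth and projective unless stated
otherwise; auxiliary curves may be disconnected. Cohomology of schemes is \'etale.
In \S\S\ref{review}--\ref{localsection}, $k$ is a finite extension of $\Q_p$ with
residue field $\kappa$.

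\section{Review and reduction to the norm map}\label{review}

\subsection{Results of Saito and Yamazaki}

\begin{theorem}\label{known}
(i) (Bloch \cite{bloch}, Saito \cite[II]{saito}.) For a curve $C$ over $k$, the map
$SK_1(C)/n\to\pi_1(C)^{ab}/n$ is injective for all $n$. Thus every homomorphism
$SK_1(C)\to\Z/n$ has the form $\alpha\circ\rho_C$ with $\alpha\in H^1(C,\Z/n)$.
If $C$ is geometrically connected, then $\ker(\rho_C)$ is divisible and
$\rho_C(V(C))$ is finite.

(ii) (Yamazaki \cite[\S2.3]{yama}, building on \cite{rs}.) If all $C_i$ have
rational points and all $J_i$ have split semi-abelian reduction, then
$\tilde V(X)$ is divisible.
\end{theorem}

We also use Tate's theorem $H^2(k,\Q/\Z)=0$. With the Hochschild--Serre
spectral sequence, it shows that the pull-backs of the groups $H^1(C_i,\Q/\Z)$
generate $H^1(X,\Q/\Z)$. Hence
\begin{equation}\label{piinj}
\pi_1(X)^{ab}\to\prod_i\pi_1(C_i)^{ab}\quad\text{is injective.}
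\end{equation}

\subsection{Skeleta and framed coverings}\label{skeleta}
The following facts on analytic curves are standard; see
\cite[Chapter 4]{ber1}, \cite{bpr} and \cite[\S5]{abbr}.
Let $E$ be a curve over a finite extension $K$ of $k$. Put
$\bar E=E\otimes_K\bar k$, and let $\bar E^\an$ be its Berkovich space over $\Cp$,
so that $E^\an=\bar E^\an/G_K$. The dual graph of a semi-stable model of $\bar E$
embeds in $\bar E^\an$ as a \emph{skeleton}, whose vertices are points of type 2.
Its complement is a disjoint union of open discs, and the retraction $\tau$
sends each disc to its boundary point. Every neighborhood of a vertex contains
the residue discs of almost all points of the corresponding component of the
special fiber.

A skeleton can be enlarged so as to have given points of type 2 as vertices and
to contain the inverse images of given skeleta under finite maps. It can also be
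made stable under any group of semilinear automorphisms of $\bar E$ containing
$G_K$ with finite index. The group then acts on the model. We always subdivide
so that there are no loops and the stabilizer of an edge fixes it pointwise.
If $\bar E$ is connected, a finite connected subgraph of $\bar E^\an$ containing
a skeleton is obtained from it by attaching trees, which can be contracted
equivariantly. In particular $\Psi(X)$ is independent of the choice of the
$S_i$, which we now regard as skeleta of the $\bar C_i$.

Fix a universal pro-\'etale covering of each $\bar C_i$.
A \emph{framed covering} of $X$ consists of the following data:
\begin{itemize}
\item a finite Galois extension $K/k$;
\item for each $i$, a connected finite \'etale Galois covering $Y_i\to C_i$ with
field of constants $K$, given as a quotient of the universal covering;
\item for each $i$, a $\gal(\bar Y_i/C_i)$-stable skeleton $Z_i$ of
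$\bar Y_i=Y_i\otimes_K\bar k$ which contains the inverse image of $S_i$ and on which
$G_K$ acts trivially.
\end{itemize}
We put $Y=Y_1\times_K\cdots\times_KY_d$ and $Z=\prod_iZ_i$. Then $P=\gal(Y/X)$ is the
fiber product of the groups $\gal(Y_i/C_i)$ over $\gal(K/k)$. It acts on $Z$ factor
by factor, so each $Z^\gamma=\prod_iZ_i^\gamma$ is a subcomplex.
The retractions give a continuous equivariant map $\tau:Y^\an\to Z$.
The simplest example is $(Y,Z,P)=(X_K,S,\Gamma)$ with $\gal(K/k)=\Gamma$.

We say that $(Y',Z')$ dominates $(Y,Z)$ if each $Y_i'$ dominates $Y_i$ and $Z_i'$
contains the inverse image of $Z_i$. Each disc of the complement of $Z_i'$ then
maps into a disc of the complement of $Z_i$. So ${Y'}^{\an}\to Y^\an\to Z$ factors
through a unique equivariant map $Z'\to Z$.
Framed coverings form a directed system: choose first the coverings, then the
skeleta, and finally enlarge $K$. The limit of the groups $P$ is $\pi_1(X)$,
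because $\pi_1(\bar X)=\prod_i\pi_1(\bar C_i)$.

The quotient of $Z_i$ by $\gal(\bar Y_i/\bar C_i)$ is a finite connected subgraph
of $\bar C_i^\an$ containing $S_i$. Contracting its trees, we see that
\begin{equation}\label{quotient}
Z/P\to S/\Gamma\quad\text{is a homotopy equivalence.}
\end{equation}

\subsection{Families of characters}\label{families}
Let $\Lambda$ be $\Z/n$ or $\Q/\Z$; omitted coefficients are $\Lambda$.
For a finite group $P$ acting on a Hausdorff space $T$, let $B_P(T)$ be the group
of families $(\chi_t)_{t\in T}$, with $\chi_t\in\homo(P_t,\Lambda)$, such that
\begin{itemize}
\item $\chi_{\delta t}(\delta\gamma\delta^{-1})=\chi_t(\gamma)$ for all $\delta\in P$
and $\gamma\in P_t$;
\item for each $\gamma\in P$, the function $t\mapsto\chi_t(\gamma)$ is locally
constant on $T^\gamma$.
\end{itemize}
There is a spectral sequence
$H^a(T/P,\mathcal R^b)\Rightarrow H_P^{a+b}(T)$, where the sheaf $\mathcal R^b$ has
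stalks $H^b(P_t)$ \cite[Chapter V]{tohoku}. The group of global sections of
$\mathcal R^1$ is $B_P(T)$. We get a functorial exact sequence
\begin{equation}\label{five}
0\to H^1(T/P)\to H^1_P(T)\to B_P(T)\to H^2(T/P)\to H^2_P(T).
\end{equation}
The group $H^1_P(T)$ classifies $P$-equivariant $\Lambda$-torsors $T'\to T$. Up to
sign, the family of $T'$ is characterized as follows: the stabilizer in
$P\times\Lambda$ of a point above $t$ is the graph of $\chi_t$.

Now let $Y\to X$ be a $P$-torsor over any smooth projective $k$-scheme, and give
$Y_0$ the discrete topology. For $y\in Y_0$ above $x$, local class field theory
gives $k(x)^*/\nrm k(y)^*\cong P_y^{ab}$. So $B_P(Y_0)$ is the group of homomorphisms
$\bigoplus_xk(x)^*\to\Lambda$ which kill the norms from $Y$. We call such a family
\emph{reciprocal} if it factors through $SK_1(X)$.
For a morphism $D\to X$, the pull-back of families to $D\times_XY$ is dual to the
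push-forward by norms. Hence, by the definition and the functoriality of $SK_1$,
a family is reciprocal if and only if its pull-back to every curve $D\to X$ is
reciprocal.

For a framed covering, an element of $B_P(Z)$ is an equivariant family of
characters of the stabilizers of the vertices which agree on the stabilizers of
the edges. Both groups in Proposition \ref{normmap} are killed by $|P|$. By duality
the proposition is therefore equivalent to the following statement for all
$\Lambda=\Z/n$:
\begin{equation}\label{dualform}
\begin{gathered}
\tau^*:B_P(Z)\to B_P(Y_0)\text{ is injective, and}\\
\text{its image is the group of reciprocal families.}
\end{gathered}
\end{equation}

The next lemma is purely topological.

\begin{lemma}\label{pointed}
Let $H\subset\Gamma$ be a subgroup fixing a vertex $o$ of $S$, and let
$W=\bigvee_iS_i\subset S$ be the union of the coordinate axes through $o$. Then
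\begin{align*}
\ker[H^2(S/H)\to H^2(S)]&=\ker[H^2(S/H)\to H^2_H(S)]\\
&\cong\ker[B_H(S)\to B_H(W)].
\end{align*}
\end{lemma}

\begin{proof}
The map $H^b(S)\to H^b(W)$ is bijective for $b\le1$. Hence $H^b(S,W)=0$ for $b\le1$,
and $H^2_H(S,W)=H^2(S,W)^H$ injects into $H^2(S)$. Since $W/H$ is a graph, the image
of $H^2(S/H)$ in $H^2_H(S)$ restricts to zero in $H^2_H(W)$. It thus comes from
$H^2_H(S,W)$ and injects into $H^2(S)$. This proves the equality.

By \eqref{five}, the second kernel is the quotient of $B_H(S)$ by the subgroup
$H^1_H(S)/H^1(S/H)$. The restriction $H^1_H(S)\to H^1_H(W)$ is bijective, by the
first sentence of the proof. The restriction
$H^1(S/H)\to H^1(W/H)=\bigoplus_iH^1(S_i/H)$ is surjective, as the projections show.
So this subgroup maps isomorphically onto $H^1_H(W)/H^1(W/H)=B_H(W)$.
It is therefore a complement to the third kernel.
\end{proof}

\subsection{Reduction of Theorems \ref{local} and \ref{general} to
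Proposition \ref{normmap}}
Take $\Lambda=\Z/n$. For a framed covering, pull-back along $\tau$ gives maps
\[ H^b_P(Z)\to H^b_P(Y^\an_{\text{\'et}})=H^b(X^\an_{\text{\'et}})=H^b(X). \]
The last equality is the comparison theorem for proper schemes \cite[\S7.1]{ber2}.
Let $\tau^*:H^b(S/\Gamma)\to H^b(X)$ be the resulting map. We pass to the limit of
the sequences \eqref{five} for $T=Z$ over all framed coverings.
By \eqref{quotient}, the terms $H^b(Z/P)$ are all equal to $H^b(S/\Gamma)$.

The ring $H^*(Z)$ is generated by the groups $H^1(Z_i)\subset H^1(\bar Y_i)$, and these
die in a larger covering. Thus $\varinjlim H^b(Z)=0$ for $b>0$. The spectral sequence
$H^a(P,H^b(Z))\Rightarrow H_P^{a+b}(Z)$ now gives
\[ \varinjlim H^b_P(Z)=\varinjlim H^b(P)=H^b(\pi_1(X)). \]
This group maps bijectively to $H^b(X)$ for $b=1$ and injectively for $b=2$.

Next let $\phi\in\homo(SK_1(X),\Lambda)$. Choose $K/k$ such that Theorem
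\ref{known} (ii) applies to $X_K$. Then $\phi\circ\nrm$ kills $\tilde V(X_K)$.
By \eqref{decomp} and Theorem \ref{known} (i), it comes from a character of
$\pi_1(X_K)$. So $\phi$ kills $\nrm SK_1(Y)$ for some framed covering, and
\eqref{dualform} shows that $\varinjlim B_P(Z)=\homo(SK_1(X),\Lambda)$.
Taking also the limit over $n$, we obtain an exact sequence
\begin{equation}\label{mainseq}
H^1(X,\Q/\Z)\xrightarrow{\rho_X^\vee}SK_1(X)^\vee\to
H^2(S/\Gamma,\Q/\Z)\xrightarrow{\tau^*}H^2(X,\Q/\Z).
\end{equation}
Let $Q$ be the kernel of the last map.

\begin{proof}[Proof of Theorem \ref{general}]
Each $H^1(S_i,\Z/n)\to H^1(\bar C_i,\Z/n)$ is an injection of free $\Z/n$-modules,
hence is split. By the K\"unneth formula, $H^2(S,\Q/\Z)\to H^2(\bar X,\Q/\Z)$ is
injective. Therefore $Q\subset\Psi(X)^\vee$. For $c\in\Psi(X)^\vee$, the class
$\tau^*c$ vanishes on $\bar X$. By the compatibility of the spectral sequences for
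$H_\Gamma^*(S)$ and $H^*(X)$, its image in $H^1(k,H^1(\bar X,\Q/\Z))$ is $\epsilon(c)$.
Since $H^2(k,\Q/\Z)=0$, we get $Q=\ker(\epsilon)$.

Let $A$ and $I$ be the kernel and the image of $\rho_X$. It remains to show that
$A^\vee\cong Q$. Indeed, $A/n$ is then dual to $Q[n]$, so that
$A\cong A_{\divi}\oplus Q^\vee$.

The group $F=\rho_X(V(X))$ is finite, by \eqref{piinj} and Theorem \ref{known} (i).
Since $k^*\to G_k^{ab}$ is injective, $I/F$ is isomorphic to the image $U$ of $SK_1(X)$
in $k^*$, which has finite index. Profinite completion gives an exact sequence
$F\to\hat I\to\hat U\to0$, and $\hat U$ injects into $G_k^{ab}$. As $F$ injects into
$\pi_1(X)^{ab}$, so does $\hat I$. Hence the image of $\rho_X^\vee$ is exactly $I^\vee$.

Moreover, the torsion subgroup of $I$ is finite, say of exponent $m$. Then
$A\cap nm\,SK_1(X)\subset nA$ for all $n$. So every character of $A/n$ extends to
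$SK_1(X)/nm$. It follows that $A^\vee=SK_1(X)^\vee/I^\vee$, which is $Q$ by
\eqref{mainseq}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
Let $c\in\Psi(X)^\vee$, and let $c'$ be its image in $H^2_\Gamma(S,\Q/\Z)$.
Let $l$ be a prime and $H$ an $l$-Sylow subgroup of $\Gamma$. Each $C_i$ has a closed
point of degree prime to $l$, which gives a $\Gamma$-orbit in $S_i$ of cardinality
prime to $l$. So $H$ fixes a point of $S_i$, hence a vertex. By Lemma \ref{pointed},
$c'$ restricts to zero in $H^2_H(S,\Q/\Z)$, and is therefore killed by $[\Gamma:H]$.
As $l$ is arbitrary, $c'=0$. Thus $\epsilon=0$, and Theorem \ref{general} applies.
\end{proof}

\section{Local field}\label{localsection}

In \S\S\ref{curvecase}--\ref{proofprop} we take $\Lambda=\Z/n$ and prove
\eqref{dualform}.

\subsection{The case of a curve}\label{curvecase}
Let $\deg:G_k\to\hat\Z$ be given by the action on $\bar\kappa$. Every non-empty open
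subset of $G_k$ contains elements whose degree is an arbitrarily large positive
integer. We use such elements as in Neukirch's construction of the reciprocity map
\cite{neukirch}.

Let $K/k$ be a finite Galois extension, $E$ a curve over $K$, and $P$ a finite group
acting on $E$ compatibly with a surjection $P\to\gal(K/k)$. Then
$\tilde P=P\times_{\gal(K/k)}G_k$ acts on $\bar E$.

\begin{lemma}\label{frobenius}
(i) Let $U$ be a neighborhood of a point $\zeta\in\bar E^\an$ of type 2. There is an
integer $r>0$ such that every $(\gamma,g)\in\tilde P_\zeta$ with $\deg g\in\Z_{\geq r}$
fixes a closed point of $\bar E$ lying in $U$.

(ii) If $\gamma\in P$ fixes a point of $E^\an$, it fixes a closed point of $E$.
\end{lemma}

\begin{proof}
(i) Choose a $\tilde P$-stable semi-stable model $\mathcal E$ over $O_{\bar k}$ in which
$\zeta$ corresponds to a component $R$ of the special fiber. Let $R^\circ\subset R$
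be a dense open set of smooth points of $\mathcal E$ whose residue discs lie in $U$.

Suppose that $(\gamma,g)\in\tilde P_\zeta$ and that $m=\deg g$ is a positive integer.
The closed subgroup generated by $(\gamma,g)$ is procyclic and maps onto
$m\hat\Z\cong\hat\Z$, hence isomorphically. So it is identified with $\gal(\bar k/k_g)$,
where $k_g$ is the fixed field of $g$. Moreover $\bar k/k_g$ is unramified, and the
residue field of $k_g$ is the extension $\kappa_m$ of $\kappa$ of degree $m$.
By Galois descent, the action of $(\gamma,g)$ on the projective scheme $\mathcal E$
defines a form of $\mathcal E$ over the henselian ring $O_{k_g}$. The component $R$
descends to a geometrically irreducible curve over $\kappa_m$. By Weil's bound this curve
has a rational point in $R^\circ$ once $m$ exceeds a bound depending only on $R^\circ$.
Hensel's lemma lifts it to a point of $\bar E$ in $U$ fixed by $(\gamma,g)$.

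(ii) Some $(\gamma,g)$ fixes a point of $\bar E^\an$. It fixes the retraction of that
point to a $\tilde P$-stable skeleton, hence a vertex $\zeta$. Since $\tilde P_\zeta$ is
open, we can change $g$ so that (i) applies.
\end{proof}

\begin{lemma}\label{curve}
Let $D$ be a curve over $k$ and $E\to D$ a $P$-torsor. A family in $B_P(E_0)$ is
reciprocal if and only if it extends to an element of $B_P(E^\an)$.
\end{lemma}

\begin{proof}
Let $\psi\in B_P(E^\an)$. The space $E^\an/P=D^\an$ has the homotopy type of a graph.
So, by \eqref{five}, $\psi$ is the family of an equivariant topological
$\Lambda$-torsor over $E^\an$. This torsor is a finite \'etale analytic covering, hence
algebraic by GAGA. We obtain a $(P\times\Lambda)$-torsor $E'\to D$ in which the
decomposition group of a closed point above $e\in E_0$ is the graph of $\psi_e$.
If $\alpha\in H^1(D,\Lambda)$ is the class of $E'/P$, then
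$\psi|_{E_0}=\alpha\circ\rho_D$, which is reciprocal.

Conversely, let $\phi$ be reciprocal. By Theorem \ref{known} (i),
$\phi=\alpha\circ\rho_D$, where $\alpha$ is the class of a $\Lambda$-torsor $D'\to D$.
Put $E'=E\times_DD'$. The stabilizer in $P\times\Lambda$ of a closed point above $e$ is
the graph of $\phi_e$. In particular $\Lambda$ acts freely on $E'_0$. By Lemma
\ref{frobenius} (ii), with $K=k$, it acts freely on ${E'}^{\an}$. Thus
${E'}^{\an}\to E^\an$ is an equivariant topological torsor, and its family extends $\phi$.
\end{proof}

\subsection{A curve through a vertex}
Let $\HH$ be the completion of $\Cp(t)$ for the Gauss norm. It is the completed residue
field of the Gauss point $\eta$ of $\PP^1$, and its residue field is $\bar\kappa(t)$.
The derivation in the following proof is borrowed from the theory of the refined Swan
conductor \cite{kato}.

\begin{lemma}\label{branch}
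One can attach to each finite Galois extension $F/\HH$ a finite set
$b(F)\subset\PP^1(\bar\kappa)$, compatibly with changes of the coordinate $t$ by
$GL_2(O_{\Cp})$, such that $F$ and $F'$ are linearly disjoint whenever
$b(F)\cap b(F')=\emptyset$.
\end{lemma}

\begin{proof}
It suffices to define intrinsically a \emph{non-empty} finite set $b(F)$ of places of
$\bar\kappa(t)$ when $\gal(F/\HH)$ is simple. In general we then take the union of the sets
attached to the Galois subextensions with simple group. If $F\cap F'\neq\HH$, the two
fields share such a subextension, and so $b(F)\cap b(F')\ne\emptyset$.

Assume that the group is simple, and let $\tilde F$ be the residue field of $F$.
The field $\HH$ is stable, that is, its finite extensions are defectless
\cite[\S\S3.6.2, 5.3.2]{bgr}. Its value group $|\Cp^*|$ is divisible. Hence
$[\tilde F:\bar\kappa(t)]=[F:\HH]$. The inertia subgroup is normal, so there are two cases.

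If it is trivial, $\tilde F/\bar\kappa(t)$ is a non-trivial Galois extension. We let $b(F)$
be its branch locus, which is non-empty since $\PP^1_{\bar\kappa}$ is simply connected.

If it is the whole group, $\tilde F/\bar\kappa(t)$ is purely inseparable. The group is then
a simple $p$-group, so the degree is $p$ and $\tilde F=\bar\kappa(t^{1/p})$.
We have $O_F=O_\HH[u]$ for a lift $u$ of $t^{1/p}$. For $\sigma\neq1$ in the Galois group,
choose $c\in\Cp$ with
\[ |c|=|\sigma u-u|=\max_{f\in O_F}|\sigma f-f|. \]
The map $f\mapsto(\sigma f-f)/c$ is $O_{\Cp}$-linear, and the maximal ideal of $O_F$ is
generated by that of $O_{\Cp}$. Since $\sigma$ acts trivially on $\tilde F$, this map induces
a non-zero $\bar\kappa$-derivation of $\tilde F$, well defined up to $\bar\kappa^*$.
It is a rational vector field on a curve of genus zero. Its divisor has degree $2$, so it
has a zero. We let $b(F)$ be the image in $\PP^1(\bar\kappa)$ of the zeros of these vector
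fields, for all $\sigma\ne1$.
\end{proof}

Now fix a framed covering $(Y,Z,P)$ with field of constants $K$.

\begin{lemma}\label{vertex}
Let $z=(z_1,\dots,z_d)$ be a vertex of $Z$. There are an unramified extension $k'/k$ of
degree prime to $|P|$, a curve $D\to X$, and a point $\zeta\in\bar E^\an$ of type 2, where
$E=D\times_XY$, with the following properties. The image of $\zeta$ in $Z$ is $z$, and
$\zeta$ is fixed by every $(\gamma,g)\in\tilde P$ with $\gamma\in P_z$ and $g\in G_{k'}$.
\end{lemma}

\begin{proof}
The point $z_i$ has type 2, and the function field of $\bar Y_i$ is algebraic over $k(C_i)$.
So there is $t_i\in k(C_i)$ which is a unit at $z_i$ with residue transcendental over
$\kappa$. The map $t_i:\bar Y_i\to\PP^1$ sends $z_i$ to $\eta$ and makes the completed residue
field $\HH(z_i)$ a finite extension of $\HH$. Let $F_i$ be its Galois closure.

Fix a prime $l\nmid|P|$. For finite sets $b,b'\subset\PP^1(\bar\kappa)$, the condition
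$a(b)\cap b'=\emptyset$ defines a dense open subset of $GL_2$. This subset has a point over
the $\Z_l$-extension of $\kappa$, which is an infinite field. Hence there is an unramified
extension $k'/k$ of $l$-power degree such that, after replacing successively $t_i$ by
$a_i(t_i)$ with suitable $a_i\in GL_2(O_{k'})$, we have
\[ b(F_i)\cap b(F_1\cdots F_{i-1})=\emptyset\qquad(2\le i\le d). \]
By Lemma \ref{branch}, $\HH(z_1)\otimes_\HH\cdots\otimes_\HH\HH(z_d)$ is now a field.

Let $D$ be the normalization of the fiber product of the maps
$t_i:(C_i)_{k'}\to\PP^1_{k'}$. The curve $\bar E=D\times_X\bar Y$ is a scheme over
$k'\otimes_k\bar k$. Its open and closed part $\bar E_1$ corresponding to the inclusion
$k'\subset\bar k$ is the normalization of
$\bar Y_1\times_{\PP^1}\cdots\times_{\PP^1}\bar Y_d$. Since the tensor product above is a
field, $\bar E_1^\an$ has exactly one point $\zeta$ mapping to $z_i$ for every $i$.
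It lies above $\eta$, so it has type 2. An element $(\gamma,g)$ as in the statement preserves
$\bar E_1$ and fixes each $z_i$. It therefore fixes $\zeta$.
\end{proof}

\subsection{Proof of Proposition \ref{normmap}}\label{proofprop}
We prove \eqref{dualform} in four steps.

\vspace{2mm}\noindent
{\it Step 1: Families coming from $Z$ are reciprocal.}
Let $\chi\in B_P(Z)$, let $D\to X$ be a curve, and put $E=D\times_XY$. The pull-back of $\chi$
along $E^\an\to Y^\an\to Z$ lies in $B_P(E^\an)$. Its restriction to $E_0$ is reciprocal by Lemma
\ref{curve}. As $D$ is arbitrary, $\tau^*\chi$ is reciprocal.

\vspace{2mm}\noindent
{\it Step 2: For $\gamma\in P$, every component of $Z^\gamma$ meets $\tau(Y_0^\gamma)$.}
Such a component contains a vertex $z$. Choose $(\gamma,g)\in\tilde P$ with $\deg g$ a large
integer. By Lemma \ref{frobenius} (i), it fixes a closed point $y_i\in\bar Y_i$ with
$\tau(y_i)$ in a prescribed neighborhood of $z_i$, for each $i$. The image of $(y_1,\dots,y_d)$
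in $Y_0$ is the required point. It follows that $\tau^*$ is injective.

\vspace{2mm}
From now on let $\phi\in B_P(Y_0)$ be reciprocal. For a closed point $y$ of $\bar Y$, we write
$\phi_y$ for the character attached to its image in $Y_0$.

\vspace{2mm}\noindent
{\it Step 3: Suppose that one element $(\gamma,g)\in\tilde P$ fixes two closed points $y,y'$ of
$\bar Y$, and that $\tau(y),\tau(y')$ lie in the same component of $Z^\gamma$. Then
$\phi_y(\gamma)=\phi_{y'}(\gamma)$.}
The actions on $\bar Y$ and $Z$ are factor by factor, so we may change one coordinate at a time.
Say $y_i=y_i'$ for $i\ge2$. Let $D\subset X$ be the image of
$\bar Y_1\times\{(y_2,\dots,y_d)\}$. It is a closed fiber of $X\to C_2\times\cdots\times C_d$.
Put $E=D\times_XY$. By Lemma \ref{curve}, $\phi|_{E_0}$ extends to some $\psi\in B_P(E^\an)$.

Join $y_1$ to $y_1'$ in $\bar Y_1^\an$ by the arc from $y_1$ to $\tau(y_1)$, a path in
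$Z_1^\gamma$, and the arc from $\tau(y_1')$ to $y_1'$. The element $(\gamma,g)$ preserves the two
arcs and their canonical metrics, so it fixes this path pointwise. The image of the path lies in
$(E^\an)^\gamma$, and $t\mapsto\psi_t(\gamma)$ is constant along it. This proves the assertion.

\vspace{2mm}\noindent
{\it Step 4: Construction of the family on $Z$.}
For a vertex $z$, choose $k'$, $D$, $E$, $\zeta$ as in Lemma \ref{vertex}. By Lemma \ref{curve}, the
pull-back of $\phi$ to $E_0$ extends to some $\psi\in B_P(E^\an)$. The group $P_z$ fixes the image
$\xi\in E^\an$ of $\zeta$, because $k'\cap K=k$. We define
\[ \chi_z=\psi_\xi|_{P_z}\in\homo(P_z,\Lambda). \]
We claim that
\begin{equation}\label{claim}
\phi_y(\gamma)=\chi_z(\gamma)
\end{equation}
whenever $\gamma\in P_z$, $y\in Y_0^\gamma$, and $\tau(y)$ lies in the component $\Omega$ of
$Z^\gamma$ containing $z$.

Choose a neighborhood of $\xi$ whose $\gamma$-fixed points $t$ all map into $\Omega$ and satisfy
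$\psi_t(\gamma)=\psi_\xi(\gamma)$. Let $U\subset\bar E^\an$ be its inverse image, and let $r$ be given
by Lemma \ref{frobenius} (i). Lift $y$ to $\bar Y$. The set of $g\in G_k$ such that $(\gamma,g)$ lies
in $\tilde P$ and fixes this lift is open and non-empty. So it contains an element $g$ of positive
integral degree. Replace $g$ by $g^m$, where $m$ is a large multiple of $[k':k]$ with
$m\equiv1\bmod|P|$. Then $(\gamma,g)$ still fixes the lift, $g\in G_{k'}$, and $\deg g\geq r$.
Thus $(\gamma,g)$ fixes $\zeta$, and hence a closed point $e\in U$. Let $y'\in\bar Y$ be the image of
$e$. Step 3 and the choice of $U$ give
\[ \phi_y(\gamma)=\phi_{y'}(\gamma)=\psi_e(\gamma)=\psi_\xi(\gamma). \]
This proves \eqref{claim}.

By \eqref{claim} and Step 2, $\chi_z(\gamma)$ depends only on $\gamma$ and on the component of
$Z^\gamma$ containing $z$. For the same reason the family $(\chi_z)$ is equivariant, since $\phi$ is.
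So the $\chi_z$ define an element $\chi\in B_P(Z)$, and \eqref{claim} says that $\tau^*\chi=\phi$.
\qed

\subsection{Proof of Corollary \ref{cor}}
Here $\Lambda=\Q/\Z$. The rational points give a $\Gamma$-fixed vertex $o=(o_i)$ of $S$.
By Theorem \ref{local} and Lemma \ref{pointed},
\begin{equation}\label{explicit}
\Phi(X)^\vee\cong\Psi(X)^\vee\cong\{\chi\in B_\Gamma(S):\chi_s=0\text{ for all }s\in W\}.
\end{equation}

(i) Orient the edges equivariantly. The cellular chain complex of $S_i$ is the direct sum of
$\Z o_i$ and a complex $[L_1\to L_0]$ of permutation modules such that
$0\to M_i\to L_1\to L_0\to0$ is exact. We have $\operatorname{Ext}^1_\Gamma(L,L')=0$ for permutation
modules $L,L'$ (cf.\ \cite{cts}). So the identity of $M_i$ extends to a map between any two such
complexes, uniquely up to homotopy. The chain complex of $S$ is therefore determined by the $M_i$ up
to equivariant homotopy equivalence. Its complex of coinvariants is the chain complex of $S/\Gamma$.
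Hence $\Psi(X)$ is determined by the $M_i$.

(ii) If the condition holds, every component of $S^\gamma$ meets $W$ when $\gamma$ has prime power
order. So a family as in \eqref{explicit} vanishes on all such $\gamma$, and is zero. The condition
passes to subgroups of $\Gamma$, so the same holds for every $X_L$.

Conversely, let $\gamma$ have order a power of the prime $l$, and suppose that two of the
$S_i^\gamma$ are disconnected. Then $\gamma\neq1$, and $S^\gamma$ has a component $\Omega$ disjoint from
$W$. Choose $L/k$ such that the image of $G_L$ in $\Gamma$ is $H=\langle\gamma\rangle$, and let $\theta$
be a character of $H$ of order $l$. Put $\chi_s=\theta$ for $s\in\Omega$, and $\chi_s=0$ otherwise.
As $\theta$ vanishes on the proper subgroups of $H$, this defines an element of $B_H(S)$. It is
non-zero and vanishes on $W$, so $\Phi(X_L)\ne0$.

Finally let $M_i$ be a permutation module, let $\gamma$ have $l$-power order, and let $v$ be a vertex of
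$S_i^\gamma$. Since $H^1(\langle\gamma\rangle,M_i)=0$, the cycle $v-o_i$ is the boundary of a
$\gamma$-invariant chain. The edges not fixed by $\gamma$ form orbits of length divisible by $l$, so
they contribute multiples of $l$ at each fixed vertex. Thus $v-o_i$ is a boundary modulo $l$ in
$S_i^\gamma$, and $S_i^\gamma$ is connected.

(iii) We can choose each $S_i$ with two vertices, both fixed by $\Gamma$. For potentially good
reduction they are joined by one edge, and for a Tate curve by two fixed edges. For the twist of a
Tate curve by $L/k$, they are joined by two edges exchanged by $\gal(L/k)$, because $-1$ acts on the
circle as a reflection. Let $A_i\subset\Gamma^\vee$ be $\gal(L/k)^\vee$ in the last case and $0$ otherwise.

Index the vertices of $S$ by the subsets $v\subset\{1,\dots,d\}$, with $o=\emptyset$. A family of
characters $\chi_v\in\Gamma^\vee$ can be written uniquely as $\chi_v=\sum_{I\subset v}a_I$.
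It lies in $B_\Gamma(S)$ if and only if $\chi_{v\cup\{i\}}-\chi_v\in A_i$ for all $v$ and $i$, that is,
$a_I\in A_i$ for all $i\in I$. It vanishes on $W$ if and only if $a_I=0$ for $|I|\le1$. Hence
$\Phi(X)^\vee\cong\bigoplus_{|I|\geq2}\bigcap_{i\in I}A_i$, which gives the formula.

(iv) Write the given group as $\bigoplus_{j=1}^m\Z/n_j$. By inserting trivial factors, we may assume
that no two consecutive $n_j$ both exceed $1$. Form a chain of $m+1$ projective lines over $\kappa$,
numbered from $0$, by gluing line $j-1$ to line $j$ along a closed point of degree $n_j$. Our assumption
allows us to take the gluing points distinct. Form a second nodal curve by gluing two lines along a
point of degree $n=\prod_jn_j$. By the deformation theory of nodal curves \cite[\S1]{dm}, these are the
special fibers of semi-stable models over $O_k$ of smooth curves $C_1$ and $C_2$. Both curves have
rational points, by Hensel's lemma.

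Here $\Gamma=\Z/n$ fixes the vertices $v_0,\dots,v_m$ of $S_1$ and $w_0,w_1$ of $S_2$, and acts freely on
the edges of $S_2$. Take $o=(v_0,w_0)$. A family as in \eqref{explicit} is given by its values
$\chi_j\in\Gamma^\vee$ at the vertices $(v_j,w_1)$. The conditions are $\chi_0=0$ and
$n_j(\chi_j-\chi_{j-1})=0$. So $\Phi(X)\cong\bigoplus_j\Z/n_j$.
\qed

\subsection{An example without rational points}\label{nopoint}
Let $L/k$ be cyclic of degree $n$, and let $q,u\in k^*$ have positive valuation. Let $C_1$ be the Tate
curve $\mathbb G_m/q^\Z$. Let $C_2$ be the torsor under $\mathbb G_m/u^{n\Z}$ defined by an isomorphism
of $\gal(L/k)$ onto the subgroup generated by $u$. Let $w$ be the number of roots of unity in $k$.

\begin{lemma}
For $X=C_1\times C_2$ we have
\[ \Psi(X)\cong\gal(L/k),\qquad\Phi(X)\cong\gal\big((L\cap k(q^{1/w}))/k\big). \]
\end{lemma}

\begin{proof}
The group $\Gamma=\gal(L/k)$ acts trivially on the circle $S_1$, and freely by rotations on the circle
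$S_2$. If $a$ generates $H^1(S_1,\Z)$, then $\Psi(X)^\vee$ consists of the classes $a\cup\theta$ with
$\theta\in\Gamma^\vee\subset H^1(S_2/\Gamma,\Q/\Z)$. Up to sign, $\epsilon(a\cup\theta)$ is the image of
$\theta\in H^1(k,\Q/\Z)$ under the map induced by $a$ in the exact sequence
\[ 0\to\Q/\Z\xrightarrow{\ a\ }H^1(\bar C_1,\Q/\Z)\to\Q/\Z(-1)\to0. \]
The middle term is a direct summand of $H^1(\bar X,\Q/\Z)$, and the extension is given by the Kummer
class of $q$. So the image of the connecting map $H^0(k,\Q/\Z(-1))\to H^1(k,\Q/\Z)$ is
$\gal(k(q^{1/w})/k)^\vee$. Hence $\ker(\epsilon)$ is the intersection of this group with $\Gamma^\vee$,
and Theorem \ref{general} applies.
\end{proof}

For instance, if $q$ is a uniformizer and $L=k(\sqrt q)$, then $\Phi(X)\cong\Z/2$. If $q$ is a
uniformizer and $L/k$ is unramified, then $\Phi(X)=0$. So the map $\epsilon$ is needed in Theorem
\ref{general}.

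\section{Number field}\label{globalsection}

In this section $k$ is a totally complex number field, and we fix a rational point on each $C_i$.

\subsection{Proof of Theorem \ref{global}}
Fix $n\geq1$, and let $F$ be $k$ or its completion at a finite place. Then $F$ has cohomological
dimension $2$. Let $KH_a(X_F)$ be the homology of the Kato complex, whose term of degree $a$ is
$\bigoplus_{x\in(X_F)_a}H^{a+2}(F(x),\Z/n(a+1))$. The niveau spectral sequence and the
Merkurjev--Suslin theorem give an exact sequence (see \cite{js})
\begin{multline*}
H^{2d}(X_F,\Z/n(d+1))\to KH_2(X_F)\to SK_1(X_F)/n\\
\to H^{2d+1}(X_F,\Z/n(d+1)),
\end{multline*}
compatible with proper push-forward and with extension of $F$.

Let $e_i:X\to X$ be the retraction onto the $i$-th axis through the rational point, and let $e_0$ be the
constant map. The idempotent $1-\sum_ie_{i*}+(d-1)e_{0*}$ acts on the sequence, and its image on
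$SK_1$ is $\tilde V$. Write $R\Gamma(\bar C_i,\Z/n(1))[2]=\Z/n\oplus\mathcal L_i$, using the rational
point. The complex $\mathcal L_i$ has cohomology $J_i[n]$ in degree $-1$ and $\Z/n(1)$ in degree $-2$.
By the K\"unneth formula, the idempotent cuts out of $R\Gamma(\bar X,\Z/n(d))[2d]$ the summand
$\bigoplus_{|I|\ge2}\bigotimes_{i\in I}\mathcal L_i$. Its highest cohomology is
$M=\bigoplus_{i<j}J_i[n]\otimes J_j[n]$, in degree $-2$. We thus obtain an exact sequence
\begin{equation}\label{khseq}
H^2(F,M(1))\to\widetilde{KH}_2(X_F)\to\tilde V(X_F)/n\to0,
\end{equation}
where $\widetilde{KH}_2$ is the image of the idempotent on $KH_2$.

Choose a finite place $v_0\nmid n$ at which $X$ has good reduction. We use three facts, in which $v$
runs through the finite places.
\begin{itemize}
\item The map $KH_2(X)\to\bigoplus_vKH_2(X_{k_v})$ is bijective. This is Jannsen's Hasse principle
\cite[Theorem 0.5]{jannsen}; the complex places contribute nothing.
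\item We have $KH_2(X_{k_{v_0}})=0$. Indeed, by Kerz and Saito \cite[Theorem 8.1]{ks}, the Kato homology
of a smooth projective model at $v_0$ vanishes, and so does that of its special fiber in positive
degrees. The localization sequence gives the assertion.
\item The map $H^2(k,M(1))\to\bigoplus_{v\neq v_0}H^2(k_v,M(1))$ is surjective, by the Poitou--Tate sequence.
\end{itemize}
Comparing \eqref{khseq} for $k$ with the sum of the sequences for the $k_v$, we find
\[ \tilde V(X)/n\cong\bigoplus_v\tilde V(X_{k_v})/n. \]
By \eqref{decomp} and \eqref{piinj}, $\ker(\rho_{X_{k_v}})$ is the direct sum of $\tilde V(X_{k_v})$ and
the reciprocity kernels of the curves $(C_i)_{k_v}$, which are divisible. Theorem \ref{local} therefore
gives $\tilde V(X_{k_v})/n\cong\Psi(X_{k_v})/n$. The group $\Psi(X_{k_v})$ is finite, and it is zero when
all $C_i$ have good reduction at $v$. Hence the orders of the groups $\tilde V(X)/n$ are bounded, and the
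theorem follows.
\qed

\subsection{Example}\label{globalex}
Let $C$ be an elliptic curve over $k$, and let $r$ be the number of finite places at which $C$ is a
non-trivial quadratic twist of a Tate curve. Theorem \ref{global} and Corollary \ref{cor} (iii) give
\[ \tilde V(C^d)/\tilde V(C^d)_{\divi}\cong(\Z/2)^{r(2^d-d-1)}. \]
The curve $y^2+y=x^3-x$ has non-split multiplicative reduction at $37$ and good reduction elsewhere.
Since $37$ splits in $k=\Q(\sqrt{-1})$, we have $r=2$ over this field. By \cite[Theorem 2.2]{yama},
$\tilde V(C^2)$ is Somekawa's group $K(k;C,C,\mathbb G_m)$. This group thus has $(\Z/2)^2$ as a quotient,
whereas \cite[Conjecture 2.3]{yama} asserts that it is zero.

\begin{thebibliography}{99}

\bibitem{abbr} O. Amini, M. Baker, E. Brugall\'e and J. Rabinoff,
Lifting harmonic morphisms I: metrized complexes and Berkovich skeleta,
Res. Math. Sci. 2 (2015), Art. 7.

\bibitem{bpr} M. Baker, S. Payne and J. Rabinoff,
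On the structure of non-Archimedean analytic curves,
Contemp. Math. 605 (2013), 93--121.

\bibitem{ber1} V. Berkovich,
Spectral theory and analytic geometry over non-Archimedean fields,
Amer. Math. Soc., 1990.

\bibitem{ber2} V. Berkovich,
\'Etale cohomology for non-Archimedean analytic spaces,
Publ. Math. IH\'ES 78 (1993), 5--161.

\bibitem{bloch} S. Bloch,
Algebraic $K$-theory and classfield theory for arithmetic surfaces,
Ann. of Math. 114 (1981), 229--265.

\bibitem{bgr} S. Bosch, U. G\"untzer and R. Remmert,
Non-Archimedean analysis, Springer, 1984.

\bibitem{cts} J.-L. Colliot-Th\'el\`ene and J.-J. Sansuc,
La $R$-\'equivalence sur les tores,
Ann. Sci. \'Ecole Norm. Sup. 10 (1977), 175--229.

\bibitem{dm} P. Deligne and D. Mumford,
The irreducibility of the space of curves of given genus,
Publ. Math. IH\'ES 36 (1969), 75--109.

\bibitem{forre} P. Forr\'e,
The kernel of the reciprocity map of varieties over local fields,
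J. reine angew. Math. 698 (2015), 55--69.

\bibitem{tohoku} A. Grothendieck,
Sur quelques points d'alg\`ebre homologique,
T\^ohoku Math. J. 9 (1957), 119--221.

\bibitem{hiranouchi} T. Hiranouchi,
Class field theory for products of open curves over a local field,
arXiv:1712.09193.

\bibitem{jannsen} U. Jannsen,
Hasse principles for higher-dimensional fields,
Ann. of Math. 183 (2016), 1--71. Numbering as in arXiv:0910.2803.

\bibitem{js} U. Jannsen and S. Saito,
Kato homology of arithmetic schemes and higher class field theory over local fields,
Doc. Math., Extra Volume Kato (2003), 479--538.

\bibitem{kahn} B. Kahn,
Nullit\'e de certains groupes attach\'es aux vari\'et\'es semi-ab\'eliennes sur un corps fini;
application, C. R. Acad. Sci. Paris 314 (1992), 1039--1042.

\bibitem{kato} K. Kato,
Swan conductors for characters of degree one in the imperfect residue field case,
Contemp. Math. 83 (1989), 101--131.

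\bibitem{ks} M. Kerz and S. Saito,
Cohomological Hasse principle and motivic cohomology for arithmetic schemes,
Publ. Math. IH\'ES 115 (2012), 123--183.

\bibitem{luders} M. L\"uders,
Higher dimensional local class field theory, arXiv:2609.34437.

\bibitem{neukirch} J. Neukirch, Class field theory, Springer, 1986.

\bibitem{rs} W. Raskind and M. Spiess,
Milnor $K$-groups and zero-cycles on products of curves over $p$-adic fields,
Compositio Math. 121 (2000), 1--33.

\bibitem{saito} S. Saito,
Class field theory for curves over local fields,
J. Number Theory 21 (1985), 44--80.

\bibitem{sato} K. Sato,
Non-divisible cycles on surfaces over local fields,
J. Number Theory 114 (2005), 272--297.

\bibitem{sugiyama} R. Sugiyama,
On the kernel of the reciprocity map of simple normal crossing varieties over finite fields,
arXiv:0911.5065.

\bibitem{yama} T. Yamazaki,
Class field theory for a product of curves over a local field,
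Math. Z. 261 (2009), 109--121. Numbering as in arXiv:math/0608464.

\end{thebibliography}

\end{document}
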